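\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\bigOt}{\tilde{\mathcal{O}}}
\newcommand{\prob}[1]{\textnormal{\textsc{#1}}}
\newcommand{\op}[1]{\textnormal{\texttt{#1}}}

\title{Dynamic connectivity in constant parallel time\\ without search trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schmidt and Schwentick (2023) showed that connectivity of an undirected graph
can be maintained in constant parallel time, with $\bigOt(n^{1/2})$ work on the
arbitrary CRCW PRAM and $\bigO(n^{1/2+\epsilon})$ work on the common CRCW PRAM.
This paper gives a short, self-contained proof of their theorem. In place of
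balanced search trees that are split and joined in constant time, it uses
logarithmically many mutually independent partitions of one sequence. It needs no
reduction to bounded degree. The result is a single deterministic algorithm with
work $\bigO(n^{1/2}\log^3 n)$ on the common model, which implies both bounds.
The same bound follows for bipartiteness.
\end{abstract}

\section{Introduction}\label{sec:intro}

A dynamic connectivity algorithm keeps track of the connected components of a
graph with $n$ nodes while edges are inserted and deleted. The classical
deterministic solution takes time $\bigO(\sqrt n)$ per change in the worst case
\cite{Frederickson,EGIN}. With $\bigO(\sqrt n)$ processors of an EREW PRAM, the
time drops to $\bigO(\log n)$ \cite{KPR}.

On a CRCW PRAM even constant time is possible. This is known from Dynamic
Complexity, where updates are described by first-order formulas \cite{PI}, but
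evaluating such formulas directly takes a large polynomial amount of work.
Schmidt and Schwentick \cite{SS} proved that constant time and roughly $\sqrt n$
work can be achieved together. Their bounds are $\bigOt(n^{1/2})$ for the
\emph{arbitrary} CRCW PRAM and $\bigO(n^{1/2+\epsilon})$, for every $\epsilon>0$,
for the weaker \emph{common} CRCW PRAM.

Their proof reduces the problem to sparse graphs and further to graphs of degree
three. Following \cite{KKPT,KPR}, it cuts the Euler tour of each spanning tree
into chunks of about $\sqrt n$ edges, and records the links between chunks in a
$(2,6)$-tree on top of each tour. The hardest part is to split and join these
trees in constant time. A split leaves logarithmically many subtrees, and all of
them have to be reassembled and rebalanced at once.

We give a simpler proof. It keeps Euler tours, chunks and sparsification, and
rests on two observations.
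\begin{itemize}
\item \emph{No search tree is needed.} The trees serve to compute a union of sets
  over an interval of a tour. For a union it suffices to \emph{cover} the
  interval by precomputed blocks, since overlaps do no harm. So the blocks need
  not be nested. We keep one partition for each block size
  $\sqrt n,2\sqrt n,4\sqrt n,\ldots$ (roughly) and require no relation between
  the partitions. Each is then repaired on its own, by constantly many merges and
  splits, and nothing propagates from one level to the next.
\item \emph{No degree bound is needed.} We put each non-tree edge into the tour,
  as a loop at either end. A short piece of a tour then involves few edges,
  whatever the degrees are. All tours together form one permutation of a fixed
  set, and the only change ever made to it is to exchange the successors of two
  elements.
\end{itemize}
Furthermore, every choice in the algorithm amounts to finding the first one in a
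bit array, which the common model can do with linear work. One algorithm
therefore covers both models, and the bound for the common model improves to
$\bigO(\sqrt n\log^3 n)$. The proof uses no external results.

\paragraph*{Structure of the paper.}
Section~\ref{sec:prelim} fixes the problems and the machine model.
Section~\ref{sec:conn} proves the main theorem, and Section~\ref{sec:bip}
derives the result on bipartiteness from it.

\paragraph*{Related work.}
The closest earlier work is \cite{SS}, and several of our ingredients are older.
Euler tours were brought into dynamic connectivity by Henzinger and King
\cite{HK}. Exchanging successors is the splice operation of Guibas and Stolfi
\cite{GS}. Chunks, link vectors and their use for finding a replacement edge are
due to Kejlberg-Rasmussen et al.\ \cite{KKPT}, building on Frederickson
\cite{Frederickson}. Covering an interval by a few overlapping pieces of each
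size is familiar from string algorithms. Albert \cite{Albert} uses such covers in
constant parallel time, with levels that depend on each other and are updated
with a delay. Sparsification is due to Eppstein et al.\ \cite{EGIN} and was
parallelised in \cite{Ferragina,KPR,SS}. We use its basic form, in which all
graphs have the same node set.

Sequentially, much better worst-case bounds are known: $n^{o(1)}$
deterministically \cite{CGLNPS}, and polylogarithmic with randomisation
\cite{MPY}. These results do not address constant parallel time.

\section{Preliminaries}\label{sec:prelim}

Graphs are undirected and simple, with nodes $1,\ldots,n$, and we identify a
graph with its edge set. A \emph{spanning forest} of $G$ is a forest
$F\subseteq G$ with the same connected components as $G$. The notation $\bigOt$
hides polylogarithmic factors.

\paragraph*{Dynamic algorithmic problems.}
We use the setting of \cite{SS}. The problem \prob{Connectivity} starts from $n$
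inactive nodes and no edges, and offers these operations.
\begin{itemize}
\item \op{ActivateNode} activates a node and returns it, and
  $\op{DeactivateNode}(v)$ makes the isolated node $v$ inactive;
\item $\op{InsertEdge}(u,v)$ and $\op{DeleteEdge}(u,v)$ add a new edge between
  active nodes and remove an existing one, respectively;
\item $\op{Connected}(u,v)$ tells whether there is a path from $u$ to $v$;
\item \op{\#Components} counts the components formed by the active nodes.
\end{itemize}
In \prob{Bipartiteness}, the two queries are replaced by one that asks whether
the graph is bipartite. All bounds are worst-case bounds per operation. As in
\cite{SS}, initialisation is not counted. Ours takes polynomial time and space.

\paragraph*{Parallel Random Access Machines (PRAMs).}
A CRCW PRAM has synchronous processors and a shared memory whose cells hold
$\bigO(\log n)$ bits. Memory access and basic arithmetic take one step, and the
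\emph{work} is the total number of steps of all processors. Concurrent reads are
unrestricted. In the \emph{common} model, processors that write to a cell
simultaneously must agree on the value. In the \emph{arbitrary} model they may
disagree, and one of them wins. Every algorithm for the common model is thus also
one for the arbitrary model.

We use concurrent writes only for disjunctions: a cell is cleared, and then every
processor that holds a one writes~1 to it. Subroutines that run side by side get
separate scratch memory. All searches use the following well-known fact.

\begin{lemma}[\cite{FRW}]\label{lem:first}
On a common CRCW PRAM, constant time and work $\bigO(m)$ suffice to find the
first (or last) one in a bit array of length $m$, or to detect that there is none.
\end{lemma}
\begin{proof}
For length $r$, work $\bigO(r^2)$ suffices: compute for every position the
disjunction of the bits before it. Now cut the array into at most
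$r=\lceil\sqrt m\rceil$ groups of length at most $r$ and compute the disjunction
of each. Use the quadratic method once to find the first group with a one, and
once inside that group.
\end{proof}

\section{Connectivity}\label{sec:conn}

This section proves the main theorem of \cite{SS} in the following, slightly
stronger, form.

\begin{theorem}\label{thm:main}
\prob{Connectivity} has a deterministic dynamic algorithm on the common CRCW PRAM
that takes constant time and work $\bigO(\sqrt n\log^3 n)$ per change or query.
In particular, constant time is possible with work
\begin{itemize}
\item $\bigOt(n^{1/2})$ on the arbitrary CRCW PRAM, and
\item $\bigO(n^{1/2+\epsilon})$ on the common CRCW PRAM, for every $\epsilon>0$.
\end{itemize}
\end{theorem}

From now on, all algorithms are deterministic and run in constant time on the
common model, so we only state their work.

The algorithm solves the problem \prob{SpanningForest}. This problem has the
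operations \op{InsertEdge}, \op{DeleteEdge} and \op{Connected}, and requires a
spanning forest $F$ and its size to be maintained according to two rules.
\begin{itemize}
\item[(F1)] Inserting $e$ turns $F$ into $F+e$ if the ends of $e$ were not
  connected. Otherwise $F$ stays the same.
\item[(F2)] Deleting $e\notin F$ does not change $F$. Deleting $e\in F$ turns $F$
  into $F-e+r$ and reports $r$, if some remaining edge $r$ reconnects the two
  resulting trees. Otherwise it turns $F$ into $F-e$.
\end{itemize}
We first treat sparse graphs and then all graphs.

\begin{proposition}\label{prop:sparse}
For graphs that never have more than $2n$ edges, \prob{SpanningForest} can be
maintained with work $\bigO(\sqrt n\log^2 n)$ per operation.
\end{proposition}

\begin{proposition}\label{prop:general}
For arbitrary graphs, a spanning forest and its size can be maintained, and
\op{Connected} can be answered, with work $\bigO(\sqrt n\log^3 n)$ per operation.
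\end{proposition}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:general}. Inactive
nodes are treated as isolated nodes and kept on a stack, and \op{\#Components}
returns the number of active nodes minus the number of forest edges.

The two propositions are shown in Sections~\ref{sec:sparse}
and~\ref{sec:sparsification}. The first relies on a data type for permutations,
which is implemented in Section~\ref{sec:cycles}.

\subsection{Maintaining a spanning forest for sparse graphs}\label{sec:sparse}

The data type \prob{Cycles} has a fixed set of $N$ \emph{items}, where $N$ is a
power of four. Each item $x$ has a fixed \emph{mate} $\bar x$, possibly $x$
itself, and the mate of $\bar x$ is $x$. The data type maintains a permutation
$\sigma$ of the items, initially the identity, under these operations.
\begin{itemize}
\item $\op{Splice}(x,y)$, for $x\ne y$, exchanges the values $\sigma(x)$ and
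  $\sigma(y)$;
\item $\op{Pred}(x)$ returns $\sigma^{-1}(x)$;
\item $\op{Same}(x,y)$ tells whether $x$ and $y$ lie on the same cycle of $\sigma$;
\item $\op{Exit}(x)$ returns an item $y$ such that $\bar y$ lies on the cycle of
  $x$ and $y$ does not, or reports that there is none.
\end{itemize}
In cycle notation, with possibly empty sequences $P$ and $Q$, the effect of
$\op{Splice}(x,y)$ is
\begin{equation}\label{eq:splice}
(P\,x)\,(Q\,y)\quad\longleftrightarrow\quad(P\,x\,Q\,y).
\end{equation}
So it merges the cycles of $x$ and $y$ if they differ, and otherwise splits their
cycle into one with $x$ and one with $y$.

\begin{lemma}\label{lem:cycles}
\prob{Cycles} can be maintained with work $\bigO(\sqrt N\log^2 N)$ per operation.
\end{lemma}

\begin{proof}[Proof (of Proposition~\ref{prop:sparse})]
Each node is an item and its own mate. There are also $2n$ pairs of mates, and
dummy items that pad the total to a power of four $N<20n$. Each edge of the graph
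occupies one pair, and the free pairs are kept on a stack. Tables translate
between edges and pairs and record which edges are in $F$, and a counter holds
$|F|$. Dummy items and the items of free pairs are fixed points of $\sigma$.

We regard all other items as \emph{arcs}, with a tail and a head. A node $u$ is a
loop $u\to u$. If the edge $(u,v)$ occupies the pair $x,\bar x$, then
\[
\begin{array}{lll}
x\colon u\to v, & \bar x\colon v\to u & \text{if } (u,v)\in F,\\
x\colon u\to u, & \bar x\colon v\to v & \text{if } (u,v)\notin F.
\end{array}
\]
The invariant says that the cycles of arcs are Euler tours:
\begin{itemize}
\item[(I1)] the head of each arc $x$ is the tail of $\sigma(x)$;
\item[(I2)] for each tree of $F$, the arcs with tail in this tree form one cycle.
\end{itemize}
By (I2), $\op{Connected}(u,v)$ is just $\op{Same}(u,v)$.

To \emph{toggle} an edge $e=(u,v)$ with items $x,\bar x$ means to change its
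membership in $F$ and to call $\op{Splice}(x,\bar x)$. We do so only if $e\in F$
or $e$ joins two trees. Toggling exchanges the heads of $x$ and $\bar x$ as well
as their successors, so it preserves (I1). It also preserves (I2). If $e$ enters
$F$, the cycles of the two trees are merged. If $e$ leaves $F$, the cycle of its
tree splits into one with $x$ and one with $\bar x$. By (I1), these are closed
walks along loops and edges of $F-e$. Hence the first stays in the new tree of
$u$ and the second in that of $v$.

For $\op{InsertEdge}(u,v)$, take a free pair $x,\bar x$ and call
$\op{Splice}(u,x)$ and $\op{Splice}(v,\bar x)$. This puts the two new loops
directly behind the loops $u$ and $v$, which preserves the invariant. If $u$ and
$v$ are on different cycles, toggle the new edge.

For $\op{DeleteEdge}(u,v)$, first toggle the edge if it is in $F$. Its items
$x,\bar x$ are now loops. Take them out of their cycles by
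$\op{Splice}(\op{Pred}(x),x)$ and $\op{Splice}(\op{Pred}(\bar x),\bar x)$, which
preserves the invariant, and free the pair. If the edge was in $F$, call
$\op{Exit}(u)$. By (I2), its possible answers correspond to the edges with
exactly one end in the tree of $u$. Since $F$ was a spanning forest before the
deletion, these are the edges between the trees of $u$ and $v$. If one is found,
toggle and report it.

Rules (F1) and (F2) hold, and each operation makes $\bigO(1)$ calls to
\prob{Cycles}. The bound thus follows from Lemma~\ref{lem:cycles}.
\end{proof}

\subsection{From sparse to arbitrary graphs}\label{sec:sparsification}

In sparsification, a change normally travels up a tree, one level after the
other. We determine directly what arrives at each level, so that two parallel
rounds suffice.

\begin{proof}[Proof (of Proposition~\ref{prop:general})]
Fix a binary tree of height $\lceil\log n\rceil$ with leaves $1,\ldots,n$, and
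store with each leaf the array of its ancestors. An edge $(u,v)$ of $G$ belongs
to the leaf $\min(u,v)$. For a vertex $t$ of the tree, let $G_t$ be the graph on
all $n$ nodes whose edges are those of the leaves below $t$. At $t$ we run the
algorithm of Proposition~\ref{prop:sparse} on a \emph{base graph} $B_t$, and call
its forest $F_t$. The invariant is
\begin{equation}\label{eq:base}
B_t=G_t\ \text{ if $t$ is a leaf},\qquad
B_t=F_{t'}\cup F_{t''}\ \text{ if $t$ has children $t',t''$}.
\end{equation}
So each base graph has fewer than $2n$ edges, and by induction $F_t$ is a
spanning forest of $G_t$. The root therefore provides the desired forest and
answers the queries.

A change of an edge $e$ only concerns the path from its leaf to the root. We
number the vertices of this path $0,\ldots,h$, starting at the leaf, so that
$G_0\subseteq\cdots\subseteq G_h=G$. Below, $G_i$, $B_i$ and $F_i$ denote the
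state before the change.

\emph{Insertion.} In the first round, ask at every level $i$ whether the ends of
$e$ are connected. As the $G_i$ increase, there is a $k$ such that the answer is
negative exactly for $i<k$. In the second round, insert $e$ at level $0$ and at
each level $i>0$ for which the answer at level $i-1$ was negative. By (F1), $e$
enters the forest exactly at the levels $i<k$, so \eqref{eq:base} holds again.

\emph{Deletion.} In the first round, delete $e$ from every $B_i$ that contains
it. Let $r_i$ be the edge reported at level $i$, if any. For each $i$ with
$e\in F_i$, use Lemma~\ref{lem:first} to find the largest $j\le i$ for which
$r_j$ exists, and let $g_i=r_j$.\footnote{The proof sketch in \cite{SS} uses the
lowest replacement edge on all levels above it. That can close a cycle: let a
child have the graph $\{xy,ya,xa\}$ with forest $\{xy,ya\}$, let its sibling have
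$\{xb,ba\}$, let their parent have the forest $\{xy,xb,ba\}$, and delete $xy$.}
If there is no such $j$, or if $e\notin F_i$, then $g_i$ is undefined and
``$+\,g_i$'' has no effect. In the second round, insert $g_{i-1}$, if defined, at
each level $i>0$.

The new base graphs are $B_0-e$ and $B_i-e+g_{i-1}$, for $i>0$. To restore
\eqref{eq:base}, it thus suffices to show that \emph{the new forest at level $i$
is $F_i-e+g_i$, where $g_i\notin F_i$.} For $i=0$ this is (F2). Let $i>0$ and
assume the claim for $i-1$.

If $g_{i-1}$ is defined, it lies in $G_{i-1}\setminus F_{i-1}$, so it is indeed
new to $B_i$. Its ends are connected in $F_{i-1}$. They are not connected in
$F_{i-1}-e$, because $F_{i-1}-e+g_{i-1}$ is a forest. Since
$F_{i-1}\subseteq B_i$, it follows that
\begin{equation}\label{eq:cycle}
B_i+g_{i-1}\text{ has a cycle through $e$ and $g_{i-1}$.}
\end{equation}
There are two cases.
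\begin{itemize}
\item \emph{$e\notin F_i$, or $r_i$ exists.} By (F2), the first round yields the
  forest $F_i-e+g_i$ and does not change the components. The ends of $g_{i-1}$
  are therefore still connected, and by (F1) the second round keeps this forest.
\item \emph{$e\in F_i$, and $r_i$ does not exist.} Then $e\in F_{i-1}$ by
  \eqref{eq:base}, so $g_i$ and $g_{i-1}$ are equal or both undefined. The first
  round yields $F_i-e$ and disconnects the ends of $e$. If $g_{i-1}$ is defined,
  its insertion reconnects them by \eqref{eq:cycle}, so it enters the forest by
  (F1).
\end{itemize}
This proves the claim.

Each round performs at most one operation on each of $\bigO(\log n)$ separate
instances, all in parallel. Deletions precede insertions, so no instance ever
exceeds $2n$ edges. Finding all $g_i$ takes work $\bigO(\log^2 n)$. The total is
$\bigO(\sqrt n\log^3 n)$.
\end{proof}

\subsection{Maintaining the cycles of a permutation}\label{sec:cycles}

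It remains to prove Lemma~\ref{lem:cycles}. We write the cycles of $\sigma$ one
after the other into a single \emph{row} with positions $0,\ldots,N-1$, and
\emph{mark} the last item of each cycle. An interval of the row is identified
with its set of items.

Let $K=\sqrt N$. The numbers $K,2K,4K,\ldots,N$ are called \emph{scales}. For
each scale $s$, the row is partitioned into intervals, the \emph{$s$-blocks}. The
only requirement is that
\begin{center}
every $s$-block has at least $s$ and fewer than $2s$ items.
\end{center}
The $K$-blocks are also called \emph{chunks}. For a set $X$ of items, let
\[
L(X)=\{\,C \mid C\text{ is a chunk that contains }\bar x,\text{ for some }x\in X\,\}.
\]
Note that $L(X\cup Y)=L(X)\cup L(Y)$, whether or not $X$ and $Y$ overlap.

Each scale has at most $K$ blocks. They carry names from $\{1,\ldots,K\}$, in no
particular order, and each scale keeps its unused names on a stack. We store
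\begin{itemize}
\item for each block $X$, its first position, its length and its \emph{link
  vector}, which is $L(X)$ as a bit array indexed by chunk names (bits of unused
  names are ignored);
\item for each scale $s$, a \emph{directory} $D_s$, where $D_s[i]$ names the
  $s$-block that contains position $is$;
\item for each chunk, the array of its items and a \emph{flag} that tells whether
  one of them is marked;
\item for each item, its mark bit, its chunk and its offset in that chunk.
\end{itemize}
Initially, all items are marked and all $s$-blocks have length $s$.

Each $s$-block contains one or two multiples of $s$. Hence $D_s$ lists all
$s$-blocks from left to right, and the $s$-block at position $p$ is
$D_s[\lfloor p/s\rfloor]$ or $D_s[\lceil p/s\rceil]$. In constant time, a single
processor can thus find the position of an item, the item at a position, and the
$s$-block at a position.

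We need two subroutines. The first extends the link vectors to all intervals.

\begin{lemma}\label{lem:cover}
For any interval $I$, the set $L(I)$ can be computed with work $\bigO(K\log N)$.
\end{lemma}
\begin{proof}
Select the first $2K$ and the last $2K$ items of $I$. For each scale $s$, also
select the first four and the last four of the $s$-blocks contained in $I$. Where
there are fewer, select all. One processor per scale finds these blocks in
constant time.

We claim that the selection covers $I$. Let $x\in I$. If the chunk of $x$ is not
contained in $I$, then $x$ is a selected item. Otherwise, let $s$ be the largest
scale for which the $s$-block $X$ of $x$ is contained in $I$. If $s=N$, then $X$
is the only $s$-block and is selected. If $s<N$, then the $2s$-block of $x$
extends beyond $I$, say to the left. So fewer than $4s$ items of $I$ precede $x$.
Hence at most three $s$-blocks within $I$ precede $X$, and $X$ is selected.

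Now start from the zero vector. In parallel, set the bit of the chunk of $\bar x$
for each selected item $x$, and copy all ones from the link vectors of the
$\bigO(\log N)$ selected blocks.
\end{proof}

The second subroutine is the only one that moves items. A \emph{swap} turns the
row $R_1R_2R_3R_4$ into $R_1R_3R_2R_4$, for given, possibly empty, intervals
$R_1,\ldots,R_4$. Marks move with their items.

\begin{lemma}\label{lem:swap}
A swap can be carried out with work $\bigO(K\log^2 N)$.
\end{lemma}
\begin{proof}
Old and new positions translate into each other by constantly many arithmetic
operations. There are four steps. The first two only read the old data structure.

\emph{(1) Choose the new blocks.} For each scale $s$, cut the $s$-blocks at the
three borders between the $R_i$ and let the parts move with the swap. This
partitions the new row into parts shorter than $2s$. At most six of them are not
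old blocks, so at most six are \emph{short}, that is, shorter than $s$. While
there is a short part, unite it with a neighbouring part, which exists as
$s\le N$. If the union has length at least $2s$, cut it in the middle. Since it
is shorter than $3s$, both halves have admissible length. Each iteration lowers
the number of short parts, so there are at most six iterations.

Thus $\bigO(1)$ old $s$-blocks are replaced by $\bigO(1)$ \emph{new} ones. All
others \emph{survive}, with the same items and the same name. One processor per
scale does this in constant time. It records only the endpoints of the parts it
has touched, and looks up untouched neighbours in the old directory.

\emph{(2) Read off their contents.} Each of the $\bigO(\log N)$ new blocks $X$ is
a union of at most four intervals of the old row. Apply Lemma~\ref{lem:cover} to
all these intervals in parallel, to obtain each $L(X)$ with respect to the
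\emph{old} chunks. Also copy the items of each new chunk into an array.

\emph{(3) Install them.} Release the names of the replaced blocks, name the new
blocks, and store their positions, their lengths and the results of step~(2).
Compute the flags of the new chunks and set the chunk and offset of their items.
Translate the first position of each surviving block. Then let every block write
its name into its one or two directory cells.

\emph{(4) Repair the bits of the new chunks.} Whether $C\in L(X)$ depends only on
the item sets $C$ and $X$. So the bits of surviving chunks are already correct in
all link vectors. For each of the $\bigO(1)$ new chunks $C$, first clear the bit
of $C$ in all link vectors. Then, for every $y\in C$ and every scale $s$, set it
in the link vector of the $s$-block that contains $\bar y$. This is correct,
since $C\in L(X)$ holds exactly if $\bar y\in X$ for some $y\in C$.

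Step~(2) takes work $\bigO(K\log^2N)$, and the other steps take
$\bigO(K\log N)$.
\end{proof}

\begin{proof}[Proof (of Lemma~\ref{lem:cycles})]
A mark can be changed with work $\bigO(K)$, by recomputing one flag. The interval
$I_x$ that holds the cycle of $x$ can also be found with work $\bigO(K)$. It ends
with the first marked item at or after $x$. Search for this item in the chunk of
$x$. If that fails, search $D_K$ for the first flagged chunk further right, and
then search this chunk. These are three applications of Lemma~\ref{lem:first}.
Symmetrically, find the last marked item before $x$. The interval starts directly
behind it, or at position $0$ if there is none.

This settles two operations. $\op{Same}(x,y)$ tests whether $y\in I_x$, and
$\op{Pred}(x)$ returns the item that cyclically precedes $x$ in $I_x$.

For $\op{Splice}(x,y)$, observe that a cycle can be \emph{rotated} so that it
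ends with any given item $z$: swap $P\,z\,Q$ into $Q\,P\,z$ and move the mark to
$z$. We follow \eqref{eq:splice}. If $x$ and $y$ are on the same cycle, rotate it
into the form $P\,x\,Q\,y$ and mark $x$. Otherwise, rotate the two cycles into
the forms $P\,x$ and $Q\,y$. By symmetry we may assume that the row now contains
$P\,x\,R\,Q\,y$, where $R$ consists of whole cycles. Swap $R$ with $Q\,y$ and
unmark $x$. This takes at most three swaps and $\bigO(1)$ changes of marks.

For $\op{Exit}(x)$, call an item $y$ an \emph{exit} if $y\notin I_x$ and
$\bar y\in I_x$. One processor can test this in constant time. A chunk that is
disjoint from $I_x$ contains an exit if and only if it is in $L(I_x)$. Any other
chunk with an exit meets both $I_x$ and its complement, so it contains the first
or the last item of $I_x$. We therefore compute $L(I_x)$ and search $D_K$ for a
chunk in $L(I_x)$ that is disjoint from $I_x$. We then search for an exit in this
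chunk, if there is one, and in the chunks at the two ends of $I_x$. If an exit
exists, one is found.

By Lemmas~\ref{lem:first}, \ref{lem:cover} and~\ref{lem:swap}, each operation
takes work $\bigO(K\log^2N)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Bipartiteness}\label{sec:bip}

For bipartiteness, \cite{SS} goes through degree reduction and sparsification a
second time. This can be avoided with the bipartite double cover, which Ahn, Guha
and McGregor \cite{AGM} used for the same purpose in graph streams.

\begin{theorem}\label{thm:bip}
\prob{Bipartiteness} has a deterministic dynamic algorithm on the common CRCW
PRAM that takes constant time and work $\bigO(\sqrt n\log^3 n)$ per change or
query.
\end{theorem}
\begin{proof}
Let $G'$ have two nodes $v_0,v_1$ for each active node $v$ of $G$, and the edges
$(u_0,v_1)$ and $(u_1,v_0)$ for each edge $(u,v)$. Consider a component $H$ of $G$
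and a node $u$ of $H$. Paths of $H$ lift to $G'$, so every copy of a node of $H$
is connected to $u_0$ or to $u_1$. These two are connected to each other exactly
if $H$ has a closed walk of odd length through $u$, that is, if $H$ is not
bipartite. So $H$ gives rise to two components of $G'$ if it is bipartite, and to
one otherwise.

Hence $G$ is bipartite if and only if $G'$ has twice as many components as $G$.
We maintain both numbers by Theorem~\ref{thm:main}. Each change of $G$ causes two
changes of $G'$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Connectivity and bipartiteness can be maintained in constant time with
$\bigOt(\sqrt n)$ work already on the common CRCW PRAM. The only rebalancing this
requires is to unite a short block with a neighbour and, if necessary, to halve
the result. We have not tried to optimise the logarithmic factors. Our approach
does not answer the question, raised in \cite{SS}, whether the sequential bound
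$n^{o(1)}$ of \cite{CGLNPS} can be matched by the work of a constant-time
algorithm.

\begin{thebibliography}{99}\small

\bibitem{AGM} K.~J. Ahn, S.~Guha, and A.~McGregor.
Analyzing graph structure via linear measurements. In \emph{SODA}, 2012.

\bibitem{Albert} D.~Albert.
Longest common extension of a dynamic string in parallel constant time.
arXiv:2604.12696, 2026.

\bibitem{CGLNPS} J.~Chuzhoy, Y.~Gao, J.~Li, D.~Nanongkai, R.~Peng, and T.~Saranurak.
A deterministic algorithm for balanced cut with applications to dynamic
connectivity, flows, and beyond. In \emph{FOCS}, 2020. arXiv:1910.08025.

\bibitem{EGIN} D.~Eppstein, Z.~Galil, G.~F. Italiano, and A.~Nissenzweig.
Sparsification---a technique for speeding up dynamic graph algorithms.
\emph{J. ACM}, 44(5):669--696, 1997.

\bibitem{Ferragina} P.~Ferragina.
An EREW PRAM fully-dynamic algorithm for MST. In \emph{IPPS}, 1995.

\bibitem{FRW} F.~E. Fich, P.~Ragde, and A.~Wigderson.
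Relations between concurrent-write models of parallel computation.
\emph{SIAM J. Comput.}, 17(3):606--627, 1988.

\bibitem{Frederickson} G.~N. Frederickson.
Data structures for on-line updating of minimum spanning trees, with
applications. \emph{SIAM J. Comput.}, 14(4):781--798, 1985.

\bibitem{GS} L.~Guibas and J.~Stolfi.
Primitives for the manipulation of general subdivisions and the computation of
Voronoi diagrams. \emph{ACM Trans. Graph.}, 4(2):74--123, 1985.

\bibitem{HK} M.~R. Henzinger and V.~King.
Randomized fully dynamic graph algorithms with polylogarithmic time per
operation. \emph{J. ACM}, 46(4):502--516, 1999.

\bibitem{KKPT} C.~Kejlberg-Rasmussen, T.~Kopelowitz, S.~Pettie, and M.~Thorup.
Faster worst case deterministic dynamic connectivity. In \emph{ESA}, 2016.
arXiv:1507.05944.

\bibitem{KPR} T.~Kopelowitz, E.~Porat, and Y.~Rosenmutter.
Improved worst-case deterministic parallel dynamic minimum spanning forest.
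In \emph{SPAA}, 2018. arXiv:1805.06151.

\bibitem{MPY} S.~Meierhans, M.~Probst Gutenberg, and Y.-C. Yeh.
Dynamic connectivity, minimum spanning tree, and 2-edge connectivity with
polylogarithmic worst-case update time. arXiv:2610.00491, 2026.

\bibitem{PI} S.~Patnaik and N.~Immerman.
Dyn-FO: A parallel, dynamic complexity class.
\emph{J. Comput. Syst. Sci.}, 55(2):199--209, 1997.

\bibitem{SS} J.~Schmidt and T.~Schwentick.
Dynamic constant time parallel graph algorithms with sub-linear work.
In \emph{MFCS}, LIPIcs 272, 80:1--80:15, 2023. Full version: arXiv:2307.10107.

\end{thebibliography}

\end{document}
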